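\documentclass[12pt]{amsart}

\usepackage[margin=1in]{geometry}
\usepackage{amssymb}
\usepackage{tikz}
\usepackage[colorlinks, allcolors=blue]{hyperref}

\newtheorem*{thmdet}{Theorem \ref{thm:det}}
\newtheorem*{thmd}{Theorem \ref{thm:d}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\spinc}{{\textup{Spin}^c}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathsf{T}}
\newcommand{\wt}{\widetilde}
\newcommand{\ts}{\widetilde{\sigma}}

\begin{document}

\title[Obstructing equivariant slice disks with the Dehn relation]{Obstructing equivariant slice disks for amphichiral knots with the Dehn relation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Boyle and Issa's Spin\textsuperscript{c} obstruction to equivariant sliceness for strongly negative amphichiral knots. The action of the symmetry on the double branched cover, which they compute in an auxiliary closed 4-manifold, is read off from the Dehn relation at a single crossing. Their conditions on the determinant and on the Heegaard Floer correction terms follow in a few lines from the action on first homology.
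\end{abstract}
\maketitle

\section{Introduction}
Let $\sigma$ be a smooth involution of $S^3$ whose fixed set consists of two points. If a smooth knot $K$ passes through both points and is preserved by $\sigma$, then the pair $(K,\sigma)$ is called \emph{strongly negative amphichiral}. This paper concerns obstructions to the following property.

\begin{definition}
The pair $(K,\sigma)$ is \emph{equivariantly slice} if $\sigma$ extends to a smooth involution of $B^4$ preserving a smooth properly embedded disk with boundary $K$.
\end{definition}

Boyle and Issa \cite{BI} found two such obstructions, and used them to rule out 8 of the 16 slice strongly negative amphichiral prime knots with at most 12 crossings. The first refines a classical condition of Goeritz \cite{Goe}.

\begin{theorem}[{\cite[Theorem 1.2]{BI}}]\label{thm:det}
The determinant of an equivariantly slice strongly negative amphichiral knot has the form $(a^2+b^2)^2$ with $a,b\in\Z$.
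\end{theorem}

The second, which is our main subject, combines Donaldson's theorem with a formula for the action of the symmetry on the $\spinc$-structures of the double branched cover $Y=\Sigma(S^3,K)$. Call an integer vector \emph{odd} if all of its entries are odd. The remaining notation is recalled in Section \ref{sec:spinc}.

\begin{theorem}[{\cite[Theorem 1.3]{BI}}]\label{thm:main}
Suppose that $(K,\sigma)$ has an alternating strongly negative amphichiral diagram, with positive and negative definite checkerboard surfaces $F_\pm$. Let $J_\pm^*$ be compatible reduced incidence matrices of the checkerboard graphs, let $A_\pm=J_\pm^*(J_\pm^*)^\T\in M_n(\Z)$ be the Goeritz matrices, and identify $\spinc(Y)$ with $\textup{Char}(\Z^n,A_+)/\textup{im}(2A_+)$.
\begin{enumerate}
\item For one of the lifts $\ts\colon Y\to Y$ of $\sigma$, the action on $\spinc(Y)$ is determined by
\[
\ts^*[J_+^*v]=[J_-^*v]\quad\text{for all odd } v\in\Z^{2n}.
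\]
\item If $(K,\sigma)$ is equivariantly slice, then for some lattice embedding $A\colon(\Z^n,A_+)\to(\Z^n,\textup{Id})$ the set
\[
S=\{[A^\T v]\mid v\in\Z^n\text{ is odd}\}\subset\spinc(Y)
\]
is $\ts^*$-invariant.
\end{enumerate}
\end{theorem}

The only earlier proof that we know is the original one. There $\sigma$ is extended to an involution of $S^4$ exchanging the hemispheres, and is lifted to the closed 4-manifold $\Sigma(S^4,F_+\cup F_-)$. An oriented sphere in this manifold is then built for each crossing, the spheres are shown to form an orthonormal basis, their intersections with both checkerboard lattices are computed, and $\spinc$-structures are followed through the two halves.

Our proof needs none of these steps. Since $\det(K)$ is odd, (1) is a linear identity in $H_1(Y)$, so it can be checked on one column of $J_\pm^*$ at a time. A column corresponds to a crossing, and the identity says that the difference of the two white regions at that crossing equals the difference of the two black regions. This is the Dehn relation. The existence of the embedding in (2) comes from Donaldson's theorem, as it does in \cite{BI}.

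Passing to $H_1(Y)$ also gives the third theorem of Boyle and Issa, with no computation of characteristic covectors.

\begin{theorem}[{\cite[Theorem 1.4]{BI}}]\label{thm:d}
For any strongly negative amphichiral knot, a lift $\ts$ fixes exactly one element $\mathfrak{s}_0$ of $\spinc(Y)$, and every other orbit has four elements. The correction terms satisfy $d(Y,\ts^*\mathfrak{s})=-d(Y,\mathfrak{s})$ for all $\mathfrak{s}$; in particular $d(Y,\mathfrak{s}_0)=0$.
\end{theorem}

\subsection{Earlier work}
The facts about lifts in Section \ref{sec:lift} and the strategy for Theorem \ref{thm:main}(2) are from \cite{BI}, where the transfer argument is credited to Levine. We reprove what we need and assume no result of that paper. The additive form of the Dehn relation is the familiar rule for Dehn colorings \cite{CSW}; for its connection with Goeritz matrices see Traldi \cite{Tra} and Silver, Traldi and Williams \cite{STW}. The corresponding algebraic identification of the discriminant groups of dual planar graphs is used by Greene \cite{Gre}. Gaussian integers are implicit in Hartley and Kawauchi's factorization $\Delta_K(t^2)\doteq f(t)f(-t)$ \cite{HK}, evaluated at $t=i$. Our contribution is to use these classical ideas to replace the 4-dimensional computation in the proof of Theorem \ref{thm:main} and the $p$-adic orbit count in the proof of Theorem \ref{thm:det}.

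\section{The action on the homology of the double branched cover}\label{sec:lift}

In this section we show that a lift of $\sigma$ acts on $H:=H_1(Y;\Z)$ as a square root of $-1$. Recall that $H$ has odd order $\det(K)$. We identify $H^2(Y)$ with $H$ by Poincar\'e duality, and write $\tau$ for the covering involution of $Y$.

\begin{lemma}\label{lem:transfer}
The full preimage in $Y$ of any $1$-cycle in $S^3\setminus K$ is null-homologous. Consequently $\tau_*=-1$ on $H$.
\end{lemma}

\begin{proof}
Taking full preimages is a chain map, and $H_1(S^3\setminus K)$ is generated by a meridian, whose preimage bounds a disk in $Y$. Every class in $H$ is represented by a cycle $z$ missing the branch set, and $z+\tau z$ is the full preimage of its projection.
\end{proof}

\begin{proposition}\label{prop:lift}
The involution $\sigma$ has two lifts to $Y$, whose actions on $H$ differ by a sign. Either lift $\ts$ satisfies $\ts_*^2=-1$ and $\ts^*=\ts_*$ on $H$. If $D$ is an equivariant slice disk and $W=\Sigma(B^4,D)$, then $\ts_*$ preserves
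\[
M:=\ker\big(H\to H_1(W)\big).
\]
\end{proposition}

\begin{proof}
The knot complement has a unique connected double cover, so $\sigma$ has two lifts to it, which differ by $\tau$. They extend smoothly to $Y$ by means of an invariant tubular neighborhood of $K$. On the normal disk to $K$ at a fixed point, $\sigma$ is $z\mapsto -z$ because the fixed point is isolated. The covering of this disk is $w\mapsto w^2$, so $\ts$ acts on its preimage by $w\mapsto\pm iw$. Thus $\ts^2=\tau$ and $\ts_*^2=-1$. As $\ts$ reverses orientation, Poincar\'e duality gives $\ts^*=-\ts_*^{-1}=\ts_*$.

The complement of $D$ also has a unique connected double cover. Hence the involution of $B^4$ lifts to it, and the lift extends continuously to $W$. The restriction of this map to $Y$ preserves $M$ and acts on $H$ by $\pm\ts_*$.
\end{proof}

\section{The determinant as a norm}

In this section we deduce Theorem \ref{thm:det}, together with Goeritz's condition for these knots. We use two classical facts about an arbitrary slice disk \cite[Lemmas 2 and 3]{CG}: the cover $W$ is a rational homology ball, and $|M|^2=|H|$.

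\begin{thmdet}
For a strongly negative amphichiral knot, $\det(K)$ is a sum of two squares. If the knot is equivariantly slice, then so is $\sqrt{\det(K)}$.
\end{thmdet}

\begin{proof}
By Proposition \ref{prop:lift}, letting $i$ act by $\ts_*$ makes $H$ a $\Z[i]$-module, and an equivariant slice disk gives a submodule $M$ of order $\sqrt{\det(K)}$. Since $\Z[i]$ is a principal ideal domain, any finite $\Z[i]$-module has the form $\bigoplus_j\Z[i]/(\alpha_j)$. Its order is $a^2+b^2$, where $a+bi=\prod_j\alpha_j$.
\end{proof}

\section{The obstruction from Spin\texorpdfstring{\textsuperscript{c}}{c}-structures}\label{sec:spinc}

In this section we prove Theorem \ref{thm:main}. We begin by recalling the conventions in its statement.

Write $S^3=\mathbb{R}^3\cup\{\infty\}$ with $\sigma(x)=-x$. A strongly negative amphichiral diagram is a $\sigma$-invariant diagram on the sphere $P=\mathbb{R}^2\cup\{\infty\}$, and we take $K$ to lie in $P$ outside of small balls around the crossings. Color the regions which make up $F_+$ black and the others white. The symmetry exchanges the two sides of the strand through the origin, so it exchanges the colors. The white regions $R_0,\dots,R_n$ are the vertices of the checkerboard graph $\mathcal{G}(F_+)$, and the black regions $\sigma R_0,\dots,\sigma R_n$ are the vertices of its dual $\mathcal{G}(F_-)$. Each graph has an edge through each of the $2n$ crossings.

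\begin{definition}
Orient the edges so that, at every crossing, the edge of $\mathcal{G}(F_+)$ and the edge of $\mathcal{G}(F_-)$ form a right-handed pair. Let $J_\pm$ be the matrix, with rows indexed by the vertices in the above order, whose $k$th column is the initial vertex minus the terminal vertex of the edge of $\mathcal{G}(F_\pm)$ at the $k$th crossing. Deleting the rows of $R_0$ and $\sigma R_0$ gives the \emph{compatible reduced incidence matrices} $J_\pm^*$.
\end{definition}

The matrices $A_\pm$ do not depend on the orientations or the order of the edges, and $\sigma$ takes one graph to the other, so $A_+=A_-$. Since $\mathcal{G}(F_+)$ is connected, $J_+^*\colon\Z^{2n}\to\Z^n$ is onto.

The identification of $\spinc(Y)$ uses the double cover $X$ of $B^4$ branched over a pushed-in copy of $F_+$, which Gordon and Litherland describe as follows \cite[Theorems 1 and 3, and the proof of Theorem 3]{GL}. It is the union of two 4-balls $B_1$ and $B_2$, glued along a thickening $N$ of $F_+$ in their boundary spheres. What remains of these spheres gives the two sheets of $Y$ over $S^3\setminus N$. Let $\gamma_j\subset F_+$ be the counterclockwise loop around $R_j$, and let $s_j$ be the cone on $\gamma_j$ in $B_1$ minus the cone on $\gamma_j$ in $B_2$. Then $s_1,\dots,s_n$ is a basis of $H_2(X)$ with intersection matrix $A_+$.

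Since $N$ is connected, $H_1(X)=0$. Thus the dual basis $u_1,\dots,u_n$ identifies $H^2(X)$ with $\Z^n$, and restriction to the boundary is a surjection
\[
r\colon\Z^n\to H^2(Y)=H
\]
with kernel $\textup{im}(A_+)$. The set $\textup{Char}(\Z^n,A_+)$ consists of the vectors congruent mod 2 to the diagonal of $A_+$. For such a vector $u$, the symbol $[u]$ denotes the restriction to $Y$ of the $\spinc$-structure on $X$ with first Chern class $u$. In particular $c_1[u]=r(u)$.

The next lemma removes $\spinc$-structures from the problem.\footnote{To pull back by an orientation-reversing map we use the identification $\spinc(-Y)=\spinc(Y)$ which preserves $c_1$. Composing it with conjugation would only exchange the actions of the two lifts.}

\begin{lemma}\label{lem:c1}
\leavevmode
\begin{enumerate}
\item For any strongly negative amphichiral knot, $c_1\colon\spinc(Y)\to H$ is a bijection which takes the action of $\ts^*$ to that of $\ts_*$.
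\item Let $B$ be an integer $n\times m$ matrix with $BB^\T=A_+$. Then $Bv$ is characteristic for all odd $v$, and $c_1$ takes $\{[Bv]\mid v\text{ is odd}\}$ onto $r(B\Z^m)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) We have $c_1(\mathfrak{s}+h)=c_1(\mathfrak{s})+2h$ and $|H|$ is odd, so $c_1$ is bijective. It is natural, and $\ts^*=\ts_*$ on $H$.

(2) For odd $v$ we have $\sum_kB_{jk}v_k\equiv\sum_kB_{jk}^2=(A_+)_{jj}\pmod 2$. Any $w\in\Z^m$ becomes odd on adding $|H|$ to its even entries, and this does not change $r(Bw)$.
\end{proof}

We now compute the action on $H$.

\begin{proposition}\label{prop:action}
One of the two lifts satisfies $\ts_*\circ r\circ J_+^*=r\circ J_-^*$.
\end{proposition}

\begin{proof}
Fix a point $p$ above the diagram, so that $q=\sigma(p)$ is below it. For each region $R$, let $\ell_R$ be a path from $p$ to $q$ which avoids the crossing balls and passes once through $P$, at a point of $R$. It is unique up to homotopy in $S^3\setminus K$. Let $\wt p$ be the lift of $p$ in $\partial B_1$, and let $\wt R$ be the lift of $\ell_R$ starting at $\wt p$. If $R$ and $R'$ are adjacent then $\ell_R\ell_{R'}^{-1}$ is a meridian, so $\wt R$ and $\wt{R'}$ end at different points. Hence all of the white paths end at one lift $\wt q$ of $q$, and all of the black paths end at $\tau\wt q$. In particular, the difference of two paths of the same color is a cycle. Each sign $\pm$ below is independent of the region and of the crossing.

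\emph{White regions.} For $1\le j,k\le n$, the loop $\ell_{R_j}\ell_{R_0}^{-1}$ misses $N$ and has linking number $\pm\delta_{jk}$ with $\gamma_k$. Its copy in $\partial B_1$ is $\wt R_j-\wt R_0$, which therefore bounds a surface in $B_1$ having intersection number $\pm\delta_{jk}$ with $s_k$. This surface is dual to $\pm u_j$, and taking the boundary is dual to $r$. Thus
\begin{equation}\label{eq:white}
[\wt R_j-\wt R_0]=\pm r(u_j).
\end{equation}

\emph{Black regions.} The symmetry takes $\ell_R$ to $\ell_{\sigma R}^{-1}$, up to homotopy. Let $\ts$ be the lift with $\ts(\wt q)=\wt p$. It takes each white path $\wt R_j$ to the reverse of $\wt{\sigma R_j}$, so
\begin{equation}\label{eq:black}
[\wt{\sigma R_j}-\wt{\sigma R_0}]=\pm\ts_*r(u_j).
\end{equation}

\begin{figure}
\begin{tikzpicture}[scale=1.1]
\fill[black!12] (0,0)--(1,1)--(-1,1)--cycle;
\fill[black!12] (0,0)--(1,-1)--(-1,-1)--cycle;
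\draw[very thick] (-1,-1)--(-0.13,-0.13);
\draw[very thick] (0.13,0.13)--(1,1);
\draw[very thick] (-1,1)--(1,-1);
\node at (-0.7,0) {$a$};
\node at (0,0.65) {$b$};
\node at (0.7,0) {$c$};
\node at (0,-0.65) {$d$};
\end{tikzpicture}
\caption{The regions at a crossing, up to a reflection of the page. The edge of $\mathcal{G}(F_+)$ runs from $a$ to $c$.}
\label{fig:crossing}
\end{figure}

\emph{A crossing.} Label the regions at a crossing $a,b,c,d$ in cyclic order, so that the edge of $\mathcal{G}(F_+)$ runs from $a$ to $c$ and the overstrand separates $a$ from $b$; see Figure \ref{fig:crossing}. (The regions need not be distinct.) Sliding a meridian along the overstrand gives the Dehn relation $\ell_a\ell_b^{-1}\simeq\ell_d\ell_c^{-1}$. Lifting this homotopy from $\wt p$ shows that $\wt a-\tau\wt b+\tau\wt c-\wt d$ is a boundary. By Lemma \ref{lem:transfer}, so is the full preimage $\wt b+\tau\wt b-\wt c-\tau\wt c$ of $\ell_b\ell_c^{-1}$. Adding the two gives
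\begin{equation}\label{eq:dehn}
[\wt a-\wt c\,]=[\wt d-\wt b\,].
\end{equation}

The diagram is alternating and the orientations are compatible, so any two crossings, with their oriented edges, look the same after a rotation of the page. Hence the edge of $\mathcal{G}(F_-)$ runs from $d$ to $b$ at every crossing, or else from $b$ to $d$ at every crossing. Substituting \eqref{eq:white} and \eqref{eq:black} into \eqref{eq:dehn} now gives, column by column,
\[
r\circ J_+^*=\pm\,\ts_*\circ r\circ J_-^*.
\]
Apply $\ts_*$ and use $\ts_*^2=-1$. If the resulting sign is negative, replace $\ts$ by the other lift.
\end{proof}

For the second half of the theorem we use Donaldson's theorem \cite{Don}: if a closed oriented smooth 4-manifold $Z$ is positive definite, then $H_2(Z)/\textup{Tor}$ has an orthonormal basis.

\begin{proof}[Proof of Theorem \ref{thm:main}]
(1) Since $A_+=A_-$, Lemma \ref{lem:c1} shows that $[J_+^*v]$ and $[J_-^*v]$ are both defined for odd $v$. For the lift in Proposition \ref{prop:action}, the structures $\ts^*[J_+^*v]$ and $[J_-^*v]$ have the same first Chern class, so they are equal. As $r\circ J_+^*$ is onto, the lemma also shows that every $\spinc$-structure is $[J_+^*v]$ for some odd $v$. Thus the formula determines $\ts^*$.

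(2) Let $W$ and $M$ be as in Proposition \ref{prop:lift}. Since $W$ is a rational homology ball, $Z=X\cup_Y-W$ is positive definite of rank $n$. Let $A$ be the matrix of $H_2(X)\to H_2(Z)/\textup{Tor}$ with respect to $s_1,\dots,s_n$ and an orthonormal basis. Then $A^\T A=A_+$, and by universal coefficients the image of $H^2(Z)$ in $H^2(X)$ is $A^\T\Z^n$. Therefore
\[
r(A^\T\Z^n)=\textup{im}\big(H^2(Z)\to H^2(Y)\big)=\textup{im}\big(H^2(W)\to H^2(Y)\big)=M.
\]
The second equality follows from the Mayer--Vietoris sequence because $r$ is onto, and the third from duality and the exact sequence of $(W,Y)$. By Lemma \ref{lem:c1} we have $S=c_1^{-1}(M)$, which is invariant by Proposition \ref{prop:lift}.
\end{proof}

\section{An example with twelve crossings}

In this section we revisit the example of \cite[Section 5]{BI}. Because Proposition \ref{prop:action} applies to individual columns, the obstruction can be checked by hand, without listing lattice embeddings or $\spinc$-structures.

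\begin{example}
For the diagram of $12a_{1105}$ used there,
\[
A_+=\begin{bmatrix}
3&-1&0&0&-1&-1\\
-1&3&-1&0&0&0\\
0&-1&4&-2&0&0\\
0&0&-2&4&-1&0\\
-1&0&0&-1&3&0\\
-1&0&0&0&0&2
\end{bmatrix}.
\]
Put $x=r(u_6)$ and $y=r(u_2)$. Columns 6, 2, 1 and 5 give in turn
\[
r(u_1)=2x,\quad r(u_3)=3y-2x,\quad r(u_5)=5x-y,\quad r(u_4)=13x-3y,
\]
and the other two columns reduce to $17x=17y=0$. Thus $H=(\Z/17)^2$ with basis $x,y$. The seventh and eighth columns of $J_+^*$ are $u_6$ and $u_2$, and those of $J_-^*$ are $u_4-u_3$ and $u_3-u_2$. Hence
\[
\ts_*x=-2x-6y,\qquad\ts_*y=-2x+2y.
\]
This map has eigenvalues $4$ and $-4$ modulo 17. Let $g$ and $h$ be corresponding eigenvectors.

Up to sign, the linking form of $Y$ is $\lambda(r(u),r(u'))=u^\T A_+^{-1}u'\in\mathbb{Q}/\Z$. Since $\ts$ reverses orientation,
\[
-\lambda(g,h)=\lambda(4g,-4h)=\lambda(g,h),
\]
so $\lambda(g,h)=0$. As $\lambda$ is nondegenerate, it vanishes on neither eigenline. On the other hand, for any lattice embedding $A$ the subgroup $r(A^\T\Z^6)$ has order 17, and $\lambda$ vanishes on it because $AA_+^{-1}A^\T=\textup{Id}$. This subgroup is therefore not invariant, and the knot is not equivariantly slice.
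\end{example}

\section{The correction terms}

In this section we prove Theorem \ref{thm:d}. We use that the correction terms are invariant under orientation-preserving diffeomorphisms and satisfy $d(-Y,\mathfrak{s})=-d(Y,\mathfrak{s})$ \cite[Section 4]{OS}.

\begin{thmd}
A lift $\ts$ has exactly one fixed point $\mathfrak{s}_0\in\spinc(Y)$, and its other orbits have four elements. The correction terms alternate in sign along each orbit, and $d(Y,\mathfrak{s}_0)=0$.
\end{thmd}

\begin{proof}
By Lemma \ref{lem:c1}(1) we may count orbits in $H$. There $\ts_*^2=-1$ fixes only $0$, since $|H|$ is odd. Hence $\{0\}$ is an orbit and every other orbit has four elements. Finally, $\ts$ reverses orientation, so $d(Y,\ts^*\mathfrak{s})=d(-Y,\mathfrak{s})=-d(Y,\mathfrak{s})$.
\end{proof}

\end{document}
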